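\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\real}{\operatorname{Re}}
\newcommand{\per}{\mathrm{per}}

\title{A short existence proof for modulating traveling fronts in the Swift-Hohenberg equation with a conservation law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Swift-Hohenberg equation on the real line, coupled to a conservation law, close to its Turing instability.
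Using a center manifold reduction, Hilder proved that for weak coupling this system has modulating traveling fronts, through which a periodic pattern invades the ground state.
We give a short proof of this theorem without center manifolds.
The front and the pattern in its wake are obtained together from one contraction argument in a Banach algebra of front profiles.
The singular limit is controlled by pointwise bounds on two explicit Fourier multipliers.
The same proof covers every value of the coupling parameter for which the bifurcation is supercritical, as had been conjectured on numerical grounds.
\end{abstract}

\section{Introduction}

When a homogeneous state of an extended system loses stability at a nonzero wave number, a periodic pattern takes its place.
Convection rolls and Taylor vortices are classical examples, see \cite{CH93}.
On a large domain the pattern often spreads behind a moving interface.
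If the pattern itself is at rest, this process is described by a \emph{modulating traveling front}, that is, a solution
\begin{equation}\label{eq:ansatz}
	(u,v)(t,x) = (\cU,\cV)(x-ct,x)
\end{equation}
whose profile is periodic in the second variable and has the limits
\begin{equation}\label{eq:BC}
	\lim_{\xi\to+\infty}(\cU,\cV)(\xi,p) = (0,0), \qquad
	\lim_{\xi\to-\infty}(\cU,\cV)(\xi,p) = (u_\per,v_\per)(p).
\end{equation}

Collet and Eckmann \cite{CE86} first constructed such fronts for the Swift-Hohenberg equation by perturbing a front of the amplitude equation.
Eckmann and Wayne \cite{EW91} then introduced an approach based on spatial dynamics and center manifolds.
It has since been applied to the Taylor-Couette problem \cite{HCS99}, to a nonlocal Fisher-KPP equation \cite{FH15}, to systems with a conservation law \cite{Hil20,Hil22} and, recently, to planar interfaces \cite{HJ26}.
For slow fronts this approach is laborious.
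At onset the spatial dynamical system has infinitely many imaginary eigenvalues, so the center manifold theorem has to be proved anew, with a closing spectral gap and with control of the size of the manifold.
A conserved quantity adds a neutral mode and resonant quadratic terms.
In this paper we show that, for the system treated in \cite{Hil20}, all of this can be avoided.

\subsection{The problem and main result}

The system in question is
\begin{subequations}\label{eq:sys}
\begin{align}
	\partial_t u &= -(1+\partial_x^2)^2u + \eps^2\alpha_0 u + uv - u^3,\\
	\partial_t v &= \partial_x^2 v + \gamma\,\partial_x^2(u^2),
\end{align}
\end{subequations}
with $x\in\R$, $\alpha_0>0$ and small $\eps>0$.
We look for fronts of speed $c=\eps c_0$.
As in \cite[Section 3]{Hil20} we take $c_0>0$; the reflection $x\mapsto-x$ gives the fronts that travel to the left.
The envelope of the front will be a solution of
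\begin{subequations}\label{eq:ode}
\begin{align}
	4A''+c_0A'+\alpha_0A-(3+\gamma)A^3-2\gamma AB &= 0,\\
	B'+c_0B &= 2AA'. \label{eq:odeB}
\end{align}
\end{subequations}
For $\gamma>-3$ we set $\mu_\gamma:=\sqrt{\alpha_0/(3+\gamma)}$, and we define
\[
	\Gamma := \{\gamma>-3 \,:\, 4\gamma\mu_\gamma^2<c_0^2\}.
\]
This open interval always contains $(-3,0]$, and it equals $(-3,\infty)$ if $c_0^2\ge4\alpha_0$.

\begin{theorem}\label{thm:main}
Let $\alpha_0,c_0>0$ and let $I\subset\Gamma$ be compact.
There are $\eps_0,C>0$ and, for each $\gamma\in I$, a real solution $(A,B)$ of \eqref{eq:ode} with limits $(\mu_\gamma,0)$ at $-\infty$ and $(0,0)$ at $+\infty$, such that the following holds for all $\eps\in(0,\eps_0)$ and $x_0\in[0,2\pi)$.

The system \eqref{eq:sys} has a classical solution $(u_f,v_f)$ of the form \eqref{eq:ansatz} with $c=\eps c_0$ and period $2\pi$.
It satisfies \eqref{eq:BC} uniformly in $p$, where $(u_\per,v_\per)$ is a stationary periodic solution of \eqref{eq:sys} and $v_\per$ has mean zero.
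With $y=\eps(x-\eps c_0t)$ we have, for all $t,x\in\R$,
\begin{subequations}\label{eq:expansion}
\begin{align}
	\big|u_f(t,x)-2\eps A(y)\cos(x+x_0)\big| &\le C\eps^2,\\
	\big|v_f(t,x)+2\gamma\eps^2\big[B(y)+A(y)^2\cos(2(x+x_0))\big]\big| &\le C\eps^3.
\end{align}
\end{subequations}
\end{theorem}

\begin{rem}
For $c_0^2>16\alpha_0$ and $I=[-\gamma_0,\gamma_0]$ this is \cite[Theorem 1.1]{Hil20}, where the envelopes are denoted by $U=2A$, $V_0=-2\gamma B$ and $V_1=-2\gamma A^2$.
There $\gamma_0$ has to be small, and the extension to all $\gamma>-3$ is conjectured in \cite[Remark 1.2]{Hil20}.
Theorem \ref{thm:main} confirms this conjecture.
\end{rem}

The proof rests on three observations.
First, the conservation law can be solved explicitly for $v$ in terms of $u^2$ by a uniformly bounded Fourier multiplier.
What remains is a single cubic equation, so quadratic resonances never arise.
Second, the inverse of the linear part of this equation converges in operator norm as $\eps\to0$.
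The modes behind the infinitely many imaginary eigenvalues oscillate rapidly in $y$, and on them the transport term $c_0\partial_y$ alone makes the inverse small.
Third, we measure a profile only through its $y$-derivative.
The pattern in the wake is then a by-product of the fixed point argument and needs no construction of its own.

Thus the spectral decomposition, the semigroup estimates, the fractional rescalings and the two center manifold reductions of \cite{Hil20} are replaced by the elementary Lemma \ref{lem:symbols}.
The transversality argument is replaced by solving a linear ODE forward from $-\infty$.
We use no result of \cite{Hil20}, and only textbook facts from analysis and ODE theory.

Several ingredients have a history.
Perturbing directly from the amplitude equation is the point of view of \cite{CE86}.
Turning a long-wave limit into a regular perturbation through convergence of Fourier multipliers is an idea we know from Friesecke and Pego \cite{FP99}.
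Scheel and Tao \cite{ST17} use it in place of a center manifold reduction.
Related preconditioners are combined with far-field/core decompositions by Goh and Scheel \cite{GS18} for quenched stripes, and by Avery \cite{Ave23} for invasion fronts near a homogeneous instability.
Our function space is a variant of such a decomposition on which multipliers act directly.
Finally, the Lyapunov function in Section \ref{sec:amplitude} is the one used in \cite{Hil20} for $\gamma=0$, with its quartic coefficient adjusted and one term added.

\subsection{Outline}

Section \ref{sec:amplitude} provides a heteroclinic orbit of \eqref{eq:ode}.
In Section \ref{sec:formulation} we write the front problem as a fixed point equation that remains meaningful at $\eps=0$.
In Section \ref{sec:construction} we solve the linearised limit equation and prove Theorem \ref{thm:main}.
Section \ref{sec:discussion} collects some open questions, and Appendix \ref{app:symbols} contains the calculation behind Lemma \ref{lem:symbols}.

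\section{Amplitude equation and heteroclinic connections}\label{sec:amplitude}

The system \eqref{eq:ode} is the traveling wave equation of the Ginzburg-Landau system associated with \eqref{eq:sys}, see \cite{MC00,Hil20}.
It will reappear as an exact limit in Section \ref{sec:construction}.
We regard it as a first order system for $(A,A',B)\in\R^3$.

\begin{lem}\label{lem:het}
Let $\gamma\in\Gamma$.
The equilibrium $(\mu_\gamma,0,0)$ of \eqref{eq:ode} is hyperbolic, and all eigenvalues at the origin have negative real part.
There is an orbit from $(\mu_\gamma,0,0)$ to the origin.
It approaches both limits exponentially fast, together with all its derivatives.
\end{lem}

\begin{proof}
At the origin the eigenvalues are $-c_0$ and the roots of $4\nu^2+c_0\nu+\alpha_0$, and all have negative real part.
At $(\mu_\gamma,0,0)$ they are the roots of
\[
	(4\nu^2+c_0\nu-2\alpha_0)(\nu+c_0)-4\gamma\mu_\gamma^2\nu .
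\]
These have sum $-5c_0/4$ and product $\alpha_0c_0/2$.
Hence one root $\nu$ is positive and the other two have negative real part.
The unstable eigenvector is $(1,\nu,2\mu_\gamma\nu/(\nu+c_0))$.
On one branch of the unstable manifold we therefore have $0<A<\mu_\gamma$ and $A'<0$ near $y=-\infty$, and we follow this branch.

Let $\gamma_+=\max(\gamma,0)$ and
\[
	E := 2(A')^2+\frac{\alpha_0}{2}A^2-\frac{3+\gamma}{4}A^4+\frac{|\gamma|}{2}B^2 .
\]
As long as $|A|\le\mu_\gamma$, we have
\[
	E' = -c_0\big((A')^2+|\gamma|B^2\big)+4\gamma_+AA'B
	\le -\big(c_0-2\sqrt{\gamma_+}\,\mu_\gamma\big)\big((A')^2+|\gamma|B^2\big),
\]
and $c_0-2\sqrt{\gamma_+}\,\mu_\gamma>0$ because $\gamma\in\Gamma$.
So $E$ is nonincreasing and lies strictly below $E_-:=E(\mu_\gamma,0,0)$.
Since $E\ge E_-$ whenever $|A|=\mu_\gamma$, the inequality $|A|<\mu_\gamma$ persists.
The bound on $E$ then bounds $A'$, and \eqref{eq:odeB} bounds $B$.

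On the $\omega$-limit set, $E$ is a constant smaller than $E_-$, so $A'=0$ there.
Orbits in this set are bounded on $\R$ and satisfy $B'=-c_0B$, which gives $B=0$.
Then $A\in\{0,\pm\mu_\gamma\}$, and $E<E_-$ leaves only $A=0$.
Exponential convergence follows from hyperbolicity, and it carries over to the derivatives through the equation.
\end{proof}

\section{Formulation of the problem and fixed point equation}\label{sec:formulation}

Let $\T=\R/2\pi\Z$.
We write
\begin{equation}\label{eq:scaling}
	u=\eps U(y,p),\quad v=\eps^2V(y,p),\qquad y=\eps(x-\eps c_0t)\in\R,\quad p=x+x_0\in\T .
\end{equation}
Then $\partial_t$ becomes $-\eps^2c_0\partial_y$ and $\partial_x$ becomes $\cD:=\partial_p+\eps\partial_y$.
After adding $U$ to both sides of the first equation, we see that \eqref{eq:sys} holds if
\begin{subequations}\label{eq:profile}
\begin{align}
	\big(\eps^{-2}(1+\cD^2)^2-c_0\partial_y+1\big)U &= (1+\alpha_0)U+UV-U^3,\\
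	\big(\cD^2+\eps^2c_0\partial_y\big)V &= -\gamma\,\cD^2(U^2).
\end{align}
\end{subequations}

\subsection{The function space}

Let $\eta\in(0,1/2]$ be a small number, to be fixed in Section \ref{sec:proof}.
For integers $s\ge0$, let $Y^s$ be the space of real functions $f$ on $\R\times\T$ with
\[
	\|f\|_{Y^s}^2:=\|e^{\eta y}f\|_{H^s}^2+\|e^{-\eta y}f\|_{H^s}^2<\infty .
\]
For $s\ge2$ we define
\[
	X^s:=\Big\{U=-\int_y^\infty f(y',p)\,dy' \;:\; f\in Y^s,\ \ U^-:=-\int_\R f(y',\cdot)\,dy' \text{ is even in } p\Big\},
\]
with norm $\|U\|_s:=\|\partial_yU\|_{Y^s}$.
This is a Hilbert space, since it is isometric to a closed subspace of $Y^s$.
The evenness condition fixes the phase of the pattern in the wake.

\begin{lem}\label{lem:algebra}
The space $X^s$ embeds continuously into $C_b^{s-2}(\R\times\T)$, and $\|UW\|_s\le C\|U\|_s\|W\|_s$.
Every $U\in X^s$ tends to $0$ as $y\to+\infty$ and to $U^-$ as $y\to-\infty$, uniformly in $p$ and together with its derivatives up to order $s-2$.
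\end{lem}

\begin{proof}
By the Cauchy-Schwarz inequality, $\|U^-\|_{H^s(\T)}\le C\|U\|_s$.
In the same way, the $H^s(\T)$-norms of $U(y,\cdot)$ for $y\ge0$, and of $U(y,\cdot)-U^-$ for $y\le0$, are at most $Ce^{-\eta|y|}\|U\|_s$.
Any derivative of $U$ that involves $y$ is a derivative of $\partial_yU\in Y^s$.
Hence, with $Q_j=(j,j+1)\times\T$, the $H^s(Q_j)$-norms of $U$ for $j\ge0$, and of $U-U^-$ for $j<0$, are at most $Ce^{-\eta|j|}\|U\|_s$.
Sobolev's inequality now gives the embedding and the limits.

In particular $\sup_j\|U\|_{H^s(Q_j)}\le C\|U\|_s$.
As $H^s(Q_j)$ is an algebra, summation over $j$ gives $\|fU\|_{Y^s}\le C\|f\|_{Y^s}\|U\|_s$.
We apply this to $\partial_y(UW)=W\partial_yU+U\partial_yW$ and note that $U^-W^-$ is even.
\end{proof}

We write $X^s(\R)$ and $Y^s(\R)$ for the subspaces of functions that do not depend on $p$.
Fix a smooth function $\chi$ with $\chi=1$ for $y\le0$ and $\chi=0$ for $y\ge1$.
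Then
\begin{equation}\label{eq:split}
	X^s(\R)=\R\chi\oplus Y^{s+1}(\R).
\end{equation}
The inclusion $\supset$ is clear.
Conversely, if $a\in X^s(\R)$, then $w=a-a^-\chi$ satisfies $w=\int_{-\infty}^yw'=-\int_y^\infty w'$, and Young's convolution inequality gives $\|e^{\pm\eta y}w\|_{L^2}\le\eta^{-1}\|e^{\pm\eta y}w'\|_{L^2}$.

\subsection{Fourier multipliers and the limit $\eps\to0$}

Let $\Sigma=\{\zeta=\sigma+ik:|\sigma|<\eta,\ k\in\R\}$.
For $f\in Y^s$, $\zeta\in\Sigma$ and $n\in\Z$ we set
\[
	\hat f(\zeta,n)=\frac1{2\pi}\int_\T\int_\R e^{-\zeta y-inp}f(y,p)\,dy\,dp .
\]
We use the Paley-Wiener theorem for a strip \cite[Section VI.7.1]{Kat04}: a function $f(y)$ satisfies $e^{\eta|y|}f\in L^2(\R)$ if and only if its transform is holomorphic in $\Sigma$ and bounded in $L^2$ on the lines $\real\zeta=\sigma$, uniformly for $|\sigma|<\eta$.
By Plancherel's theorem, the transforms of functions in $Y^s$ are therefore exactly the functions $\hat f$ that are holomorphic in $\zeta$ and satisfy $\overline{\hat f(\zeta,n)}=\hat f(\bar\zeta,-n)$ and
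\[
	\sup_{|\sigma|<\eta}\ \sum_{n\in\Z}\int_\R(1+|k|+|n|)^{2s}\,|\hat f(\sigma+ik,n)|^2\,dk<\infty .
\]
This quantity is equivalent to $\|f\|_{Y^s}^2$.

We call $m(\zeta,n)$ a \emph{symbol} if it is holomorphic in $\zeta\in\Sigma$ and satisfies $\overline{m(\zeta,n)}=m(\bar\zeta,-n)$ and $m(0,n)=m(0,-n)$.
For $U\in X^s$ we define $mU$ by requiring that it vanish at $y=+\infty$ and that $\widehat{\partial_y(mU)}=m\,\widehat{\partial_yU}$.
The Fourier coefficients of $U^-$ are $U_n^-=-\widehat{\partial_yU}(0,n)$, so
\begin{equation}\label{eq:limit}
	(mU)^-_n=m(0,n)\,U^-_n ,
\end{equation}
and $(mU)^-$ is again even.
Consequently, for $j\in\Z$ with $s,s-j\ge2$,
\begin{equation}\label{eq:mult}
	\|mU\|_{s-j}\le C\,\sup_{\zeta,n}\frac{|m(\zeta,n)|}{(1+|\zeta|+|n|)^{j}}\ \|U\|_s .
\end{equation}
Products of symbols act as compositions, and a polynomial symbol acts as the differential operator $m(\partial_y,-i\partial_p)$.

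The operator $\cD$ corresponds to $\lambda=in+\eps\zeta$.
In view of \eqref{eq:profile} we define, for $0<\eps\le1$,
\[
	\ell_\eps=\eps^{-2}(1+\lambda^2)^2-c_0\zeta+1,\qquad
	K_\eps=\frac1{\ell_\eps},\qquad
	M_\eps=\frac{\lambda^2}{\lambda^2+\eps^2c_0\zeta},
\]
where $M_\eps(\zeta,0)=\zeta/(\zeta+c_0)$ after cancellation.
With $\ell_0=1-c_0\zeta-4\zeta^2$, the pointwise limits as $\eps\to0$ are
\[
	K_0=\begin{cases}1/\ell_0,& n=\pm1,\\ 0,& n\ne\pm1,\end{cases}
	\qquad\qquad
	M_0=\begin{cases}\zeta/(\zeta+c_0),& n=0,\\ 1,& n\ne0.\end{cases}
\]
The whole singular limit is contained in the next lemma, which is proved in Appendix \ref{app:symbols}.

\begin{lem}\label{lem:symbols}
Let $\eta$ be sufficiently small, depending only on $c_0$.
Then $K_\eps$ and $M_\eps$ are symbols for all $\eps\in[0,1]$, and uniformly in $\eps$, $\zeta\in\Sigma$ and $n\in\Z$,
\[
	|K_0|\le\frac{C}{(1+|\zeta|+|n|)^2},\qquad
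	|K_\eps-K_0|\le C\eps,\qquad
	|M_\eps|\le C,\qquad
	|M_\eps-M_0|\le C\eps|\zeta| .
\]
\end{lem}

For $\eps\in[0,1]$ and $U\in X^6$ we now set
\[
	N_{\eps,\gamma}(U):=(1+\alpha_0)U-U^3-\gamma\,UM_\eps(U^2),\qquad
	G_{\eps,\gamma}(U):=U-K_\eps N_{\eps,\gamma}(U).
\]
By Lemma \ref{lem:algebra} and \eqref{eq:mult}, $G_{\eps,\gamma}$ is a continuous polynomial map of $X^6$ into itself.
Suppose that $\eps>0$ and
\begin{equation}\label{eq:fp}
	G_{\eps,\gamma}(U)=0,\qquad V:=-\gamma M_\eps(U^2).
\end{equation}
Then $U,V\in X^6\subset C_b^4$.
Applying $\ell_\eps$ and $\lambda^2+\eps^2c_0\zeta$ to these two equations shows that $(U,V)$ is a classical solution of \eqref{eq:profile}.
The map $G_{\eps,\gamma}$ is a regular perturbation of $G_{0,\gamma}$.

\begin{cor}\label{cor:close}
Uniformly for $U$ in bounded subsets of $X^6$ and for bounded $\gamma$,
\[
	\|G_{\eps,\gamma}(U)-G_{0,\gamma}(U)\|_6+\|DG_{\eps,\gamma}(U)-DG_{0,\gamma}(U)\|_{X^6\to X^6}\le C\eps .
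\]
\end{cor}

\begin{proof}
We have
\[
	G_{\eps,\gamma}(U)-G_{0,\gamma}(U)=-(K_\eps-K_0)N_{\eps,\gamma}(U)+\gamma K_0\big[U\,(M_\eps-M_0)(U^2)\big].
\]
By \eqref{eq:mult} and Lemma \ref{lem:symbols}, the operators $K_\eps-K_0:X^6\to X^6$ and $M_\eps-M_0:X^6\to X^5$ have norm $\cO(\eps)$.
The operators $M_\eps:X^6\to X^6$ and $K_0:X^5\to X^6$ are uniformly bounded.
As $X^5$ and $X^6$ are algebras, the right-hand side is the sum of a linear and a trilinear map on $X^6$, both of norm $\cO(\eps)$.
\end{proof}

\section{Limit equation and construction of the fronts}\label{sec:construction}

\subsection{The limit equation and its linearisation}

Let $\Pi$ be the projection onto the modes $n=\pm1$, so that $\ell_0K_0=K_0\ell_0=\Pi$.
Every zero of $G_{0,\gamma}$ lies in the range of $\Pi$, that is, $U=A(y)e^{ip}+c.c.$
Such a function belongs to $X^6$ if and only if the real and imaginary parts of $A$ lie in $X^6(\R)$ and $A^-$ is real.
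For these $U$ we have
\begin{equation}\label{eq:M0}
	M_0(U^2)=2B+\big(A^2e^{2ip}+c.c.\big),\qquad B:=M_0(|A|^2).
\end{equation}
Here $B$ is the unique bounded solution of $B'+c_0B=(|A|^2)'$, and $B^-=0$ by \eqref{eq:limit}.
It follows that
\begin{equation}\label{eq:PiN}
	\Pi N_{0,\gamma}(U)=\big[(1+\alpha_0)A-(3+\gamma)|A|^2A-2\gamma AB\big]e^{ip}+c.c.
\end{equation}
Hence, for real $A\in X^6(\R)$, the equation $G_{0,\gamma}(2A\cos p)=0$ is equivalent to \eqref{eq:ode}.

To solve the linearised equation we start at $-\infty$ and integrate forward.
No matching condition arises, because the limit at $+\infty$ is a sink.

\begin{lem}\label{lem:ode}
Let $J(y)$ be a smooth real square matrix that converges to $J_\pm$ as $y\to\pm\infty$, at a fixed exponential rate together with all derivatives.
Assume that all eigenvalues of $J_+$ have negative real part.
Then the following holds for all sufficiently small $\eta>0$.
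If $g$ has components in $X^6(\R)$ and $z^-$ is a vector with $J_-z^-+g^-=0$, then $z'=Jz+g$ has a solution with components in $X^6(\R)$ and with limit $z^-$ at $-\infty$.
\end{lem}

\begin{proof}
Let $\eta$ be so small that $J-J_\pm$ and its derivatives are $\cO(e^{-2\eta|y|})$ at $\pm\infty$, that $|e^{J_+y}|\le Ce^{-2\eta y}$ for $y\ge0$, and that no eigenvalue of $J_-$ has real part $\eta$.
With $z=\chi z^-+w$ the equation becomes
\[
	w'=Jw+\tilde g,\qquad \tilde g:=(g-\chi g^-)+\chi(J-J_-)z^--\chi'z^- .
\]
By \eqref{eq:split} we have $\tilde g\in Y^7(\R)$, and it suffices to find a solution $w\in Y^7(\R)$.

The Fourier transform shows that $\partial_y-J_-:e^{\eta y}H^1\to e^{\eta y}L^2$ is invertible.
For $y_0$ sufficiently negative, so is its small perturbation $\partial_y-J_--\mathbf 1_{\{y<y_0\}}(J-J_-)$.
Applying the inverse of the latter to $\tilde g$, we obtain a solution $w$ on $(-\infty,y_0]$ with $e^{-\eta y}w\in L^2(-\infty,y_0)$.
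We continue it to $\R$ as a solution of the linear ODE.

Since $J-J_+$ is integrable on $[y_0,\infty)$, Gronwall's inequality bounds the evolution operator of $w'=Jw$ by $Ce^{-2\eta(y-y')}$ for $y\ge y'\ge y_0$.
Variation of constants and Young's inequality give $e^{\eta y}w\in L^2(y_0,\infty)$.
Thus $w\in Y^0(\R)$, and differentiating the equation gives $w\in Y^7(\R)$.
\end{proof}

\begin{lem}\label{lem:onto}
Let $\gamma\in\Gamma$, let $(A,B)$ be the orbit from Lemma \ref{lem:het}, and set $U_*=2A\cos p$.
For all sufficiently small $\eta$, we have $U_*\in X^6$ and $G_{0,\gamma}(U_*)=0$, and $DG_{0,\gamma}(U_*):X^6\to X^6$ is onto.
\end{lem}

\begin{proof}
The first two claims follow from Lemma \ref{lem:het} and \eqref{eq:PiN}.
Put $P=DN_{0,\gamma}(U_*)$, so that $DG_{0,\gamma}(U_*)=1-K_0P$.
Given $g\in X^6$, we seek a preimage of the form $g+h$ with $h=(a+ib)e^{ip}+c.c.$
It suffices to solve $\ell_0h-\Pi Ph=\Pi Pg$, since applying $K_0$ then gives $h=K_0P(g+h)$.

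Write $\Pi Pg=(f_1+if_2)e^{ip}+c.c.$
This is an element of $X^6$, so $f_1,f_2\in X^6(\R)$ and $f_2^-=0$.
Linearising \eqref{eq:PiN}, we see that we need $a,b,\beta\in X^6(\R)$ with $b^-=0$ and
\begin{align}
	4a''+c_0a'+\big(\alpha_0-3(3+\gamma)A^2-2\gamma B\big)a-2\gamma A\beta&=-f_1,\qquad \beta'+c_0\beta=2(Aa)', \label{eq:lin1}\\
	4b''+c_0b'+\big(\alpha_0-(3+\gamma)A^2-2\gamma B\big)b&=-f_2. \label{eq:lin2}
\end{align}
As a system for $(a,a',\beta)$, \eqref{eq:lin1} is the linearisation of \eqref{eq:ode} along the heteroclinic orbit.
By Lemma \ref{lem:het}, $J_+$ is stable and $J_-$ is invertible, so Lemma \ref{lem:ode} applies.
For \eqref{eq:lin2}, as a system for $(b,b')$, the eigenvalues of $J_+$ are the roots of $4\nu^2+c_0\nu+\alpha_0$.
Since $f_2^-=0$, Lemma \ref{lem:ode} applies with $z^-=0$.
\end{proof}

\subsection{Construction of the fronts}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
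By compactness of $I$, it is enough to find $\eps_0$ and $C$ that work for all $\gamma$ near a given $\gamma_*\in\Gamma$.
Fix $\eta$ so that Lemma \ref{lem:symbols} holds and Lemma \ref{lem:onto} holds at $\gamma_*$.
Let $L=DG_{0,\gamma_*}(U_*)$, and let $R$ be the inverse of the restriction of $L$ to $(\ker L)^\perp$.
Then $R$ is bounded and $LR=1$.
We consider
\[
	T_{\eps,\gamma}(h):=h-G_{\eps,\gamma}(U_*+Rh)
\]
on the ball $\|h\|_6\le\rho\le1$.
Since $G_{0,\gamma}(U)$ is polynomial in $(U,\gamma)$, Corollary \ref{cor:close} gives
\[
	\|T_{\eps,\gamma}(0)\|_6\le C(\eps+|\gamma-\gamma_*|),\qquad
	\|DT_{\eps,\gamma}(h)\|_{X^6\to X^6}\le C(\rho+\eps+|\gamma-\gamma_*|).
\]
Fix $\rho$ so small that $C\rho\le1/4$ and $\|Rh\|_{L^\infty}\le\mu_{\gamma_*}$ on the ball.
For all small $\eps\ge0$ and $|\gamma-\gamma_*|$, the map $T_{\eps,\gamma}$ then sends the ball into itself and has Lipschitz constant at most $1/2$.
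Its fixed point $h_\eps$ yields a solution $U_\eps=U_*+Rh_\eps$, $V_\eps=-\gamma M_\eps(U_\eps^2)$ of \eqref{eq:fp}, where we suppress the dependence on $\gamma$.
Moreover,
\[
	\|h_\eps-h_0\|_6\le2\|T_{\eps,\gamma}(h_0)-T_{0,\gamma}(h_0)\|_6\le C\eps .
\]
Since $V_\eps-V_0=-\gamma M_\eps(U_\eps^2-U_0^2)-\gamma(M_\eps-M_0)(U_0^2)$, we obtain
\begin{equation}\label{eq:error}
	\|U_\eps-U_0\|_6+\|V_\eps-V_0\|_5\le C\eps .
\end{equation}

Next we identify $(U_0,V_0)$.
The reflection $p\mapsto-p$ is an isometry of $X^6$ that fixes $U_*$ and commutes with $G_{0,\gamma}$.
It therefore commutes with $L$, $R$ and $T_{0,\gamma}$.
By uniqueness of the fixed point, $U_0$ is even in $p$.
Hence $U_0=2A\cos p$ with a real $A\in X^6(\R)$, and $(A,B)$ solves \eqref{eq:ode} with $B$ as in \eqref{eq:M0}.
Both functions vanish at $+\infty$.
At $-\infty$ we have $B^-=0$, and $A^->0$ by the choice of $\rho$, so \eqref{eq:ode} forces $A^-=\mu_\gamma$.
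By \eqref{eq:M0}, $V_0=-2\gamma(B+A^2\cos2p)$.

For $\eps>0$ we define $(u_f,v_f)$ from $(U_\eps,V_\eps)$ by \eqref{eq:scaling}.
This is a classical solution of \eqref{eq:sys} of the form \eqref{eq:ansatz}, and \eqref{eq:error} gives \eqref{eq:expansion}.
By Lemma \ref{lem:algebra} it satisfies \eqref{eq:BC} with $(u_\per,v_\per)=(\eps U_\eps^-,\eps^2V_\eps^-)(\cdot+x_0)$.
The convergence includes four derivatives, so letting $y\to-\infty$ in \eqref{eq:profile} shows that this pair is a stationary solution.
Finally, $v_\per$ has mean zero by \eqref{eq:limit}, because $M_\eps(0,0)=0$.
\end{proof}

The following two remarks complete the comparison with \cite{Hil20}.

\begin{rem}
Letting $y\to-\infty$ in \eqref{eq:expansion} gives
\[
	u_\per=2\eps\mu_\gamma\cos(x+x_0)+\cO(\eps^2),\qquad
	v_\per=-2\gamma\eps^2\mu_\gamma^2\cos(2(x+x_0))+\cO(\eps^3).
\]
This is the pattern of \cite[Lemma 2.1]{Hil20} with wave number one, which is locally unique.
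Indeed, for an even stationary $2\pi$-periodic solution whose $v$-component has mean zero, $u/\eps$ is a zero of $G_{\eps,\gamma}$ with all symbols evaluated at $\zeta=0$.
On the even functions in $H^1(\T)$, the linearisation of this map at $\eps=0$ and $2\mu_\gamma\cos p$ is triangular, with diagonal entries $2\alpha_0$ and $1$.
So the implicit function theorem applies.
\end{rem}

\begin{rem}
If $c_0^2>16\alpha_0$ and $|\gamma|$ is small, then $A>0$.
Indeed, $B$ is bounded uniformly in $\gamma$, so $q:=\alpha_0-(3+\gamma)A^2-2\gamma B<c_0^2/16$.
The function $w=e^{c_0y/8}A$ solves $4w''=(c_0^2/16-q)w$ and is positive and increasing near $-\infty$, so it remains positive.
Thus \eqref{eq:expansion} also takes the form given in \cite[Theorem 4.2]{Hil20}, with $|\hat A|=A$ and $\hat W_0=2\gamma(A^2-B)$.
\end{rem}

\section{Discussion}\label{sec:discussion}

\paragraph{The range of parameters.}
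The condition $4\gamma\mu_\gamma^2<c_0^2$ is used only to make $E$ decrease in Lemma \ref{lem:het}.
The rest of the proof works whenever $c_0>0$, $\gamma>-3$ and \eqref{eq:ode} has an orbit from $(\mu_\gamma,0,0)$ to the origin.
We have not determined when such an orbit exists for $c_0^2<4\alpha_0$ and $\gamma\notin\Gamma$.
We also make no claim of uniformity as $\gamma\to-3$ or $\gamma\to\infty$.

\paragraph{Stability.}
The right inverse in Section \ref{sec:proof} exists for every speed under consideration, including the oscillatory regime $c_0^2<16\alpha_0$.
It says nothing about the temporal stability of the fronts, or about which speed is selected by localised initial data.
These questions are not addressed here.

\appendix
\section{Calculation of the symbol bounds}\label{app:symbols}

We prove Lemma \ref{lem:symbols}.
Throughout, $\zeta=\sigma+ik$ with $|\sigma|<\eta\le1/2$, and $0<\eps\le1$.
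All constants depend only on $c_0$.
The two symmetries required of a symbol are evident from the formulas, and holomorphy follows from the lower bounds on the denominators below.

\subsection{Bounds for $K_\eps$}

For small $\eta$ we have
\begin{equation}\label{eq:l0}
	|\ell_0|\ge\real\ell_0=1+4k^2-4\sigma^2-c_0\sigma\ge\tfrac12(1+k^2),
\end{equation}
which gives the bound on $K_0$.
Next, put $\kappa=n+\eps k$ and $r=\eps^{-1}(1-\kappa^2)+\eps\sigma^2$.
Then $\eps^{-1}(1+\lambda^2)=r+2i\sigma\kappa$ and $\kappa^2\le2+|r|$.
Therefore $\ell_\eps=1+r^2-ic_0k+\cO(\eta(1+r^2))$, and for small $\eta$
\begin{equation}\label{eq:leps}
	|\ell_\eps|\ge\tfrac12\big(1+r^2+c_0|k|\big).
\end{equation}
We distinguish three cases.
\begin{itemize}
	\item If $|\eps k|\ge1/2$, then $K_\eps$ and $K_0$ are both $\cO(\eps)$ by \eqref{eq:l0} and \eqref{eq:leps}.
	\item If $|\eps k|<1/2$ and $n\ne\pm1$, then $|1-\kappa^2|\ge3/4$ and hence $|r|\ge1/(2\eps)$.
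	Thus $K_\eps=\cO(\eps^2)$, while $K_0=0$.
	\item If $|\eps k|<1/2$ and $n=\pm1$, then $\ell_\eps-\ell_0=\eps\zeta^3(\pm4i+\eps\zeta)$ and $|\eps\zeta|\le1$.
	Thus
	\[
		|K_\eps-K_0|=\frac{|\ell_\eps-\ell_0|}{|\ell_\eps|\,|\ell_0|}\le\frac{20\,\eps|\zeta|^3}{(1+c_0|k|)(1+k^2)}\le C\eps .
	\]
\end{itemize}

\subsection{Bounds for $M_\eps$}

For $n=0$ we have $M_\eps=M_0=\zeta/(\zeta+c_0)$, which is bounded if $\eta\le c_0/2$.
Let $n\ne0$ and put $\omega=k+n/\eps$.
Then
\[
	M_\eps-M_0=-\frac{c_0\zeta}{d},\qquad
	d:=(\sigma+i\omega)^2+c_0\zeta=-\omega^2+ic_0k+\cO(\eta(1+\omega^2)).
\]
From $|\omega|+|k|\ge1/\eps$ we get $\omega^2+|k|\ge1/(4\eps)$, and in particular $1+\omega^2\le5(\omega^2+|k|)$.
For small $\eta$ the error term can therefore be absorbed, and
\[
	|d|\ge C^{-1}(\omega^2+|k|)\ge(5C)^{-1}\big(|k|+\eps^{-1}\big).
\]
Hence $|M_\eps-M_0|$ is bounded by a constant times $\min(1,\eps|\zeta|)$, which gives both bounds on $M_\eps$. \qed

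\begin{thebibliography}{HCS99}

\bibitem[Ave23]{Ave23}
M.~Avery.
\newblock Front propagation close to the onset of instability.
\newblock arXiv:2310.13602, 2023.

\bibitem[CE86]{CE86}
P.~Collet and J.-P. Eckmann.
\newblock The existence of dendritic fronts.
\newblock {\em Communications in Mathematical Physics}, 107:39--92, 1986.

\bibitem[CH93]{CH93}
M.~C. Cross and P.~C. Hohenberg.
\newblock Pattern formation outside of equilibrium.
\newblock {\em Reviews of Modern Physics}, 65:851--1112, 1993.

\bibitem[EW91]{EW91}
J.-P. Eckmann and C.~E. Wayne.
\newblock Propagating fronts and the center manifold theorem.
\newblock {\em Communications in Mathematical Physics}, 136:285--307, 1991.

\bibitem[FH15]{FH15}
G.~Faye and M.~Holzer.
\newblock Modulated traveling fronts for a nonlocal Fisher-KPP equation: a dynamical systems approach.
\newblock {\em Journal of Differential Equations}, 258:2257--2289, 2015.

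\bibitem[FP99]{FP99}
G.~Friesecke and R.~L. Pego.
\newblock Solitary waves on FPU lattices: I. Qualitative properties, renormalization and continuum limit.
\newblock {\em Nonlinearity}, 12:1601--1627, 1999.

\bibitem[GS18]{GS18}
R.~Goh and A.~Scheel.
\newblock Pattern-forming fronts in a Swift-Hohenberg equation with directional quenching -- parallel and oblique stripes.
\newblock {\em Journal of the London Mathematical Society}, 98:104--128, 2018.

\bibitem[HCS99]{HCS99}
M.~H{\u a}r{\u a}gu{\c s}-Courcelle and G.~Schneider.
\newblock Bifurcating fronts for the Taylor-Couette problem in infinite cylinders.
\newblock {\em Zeitschrift f\"ur angewandte Mathematik und Physik}, 50:120--151, 1999.

\bibitem[Hil20]{Hil20}
B.~Hilder.
\newblock Modulating traveling fronts for the Swift-Hohenberg equation in the case of an additional conservation law.
\newblock {\em Journal of Differential Equations}, 269, 2020. arXiv:1811.12178.

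\bibitem[Hil22]{Hil22}
B.~Hilder.
\newblock Modulating traveling fronts in a dispersive Swift-Hohenberg equation coupled to an additional conservation law.
\newblock {\em Journal of Mathematical Analysis and Applications}, 2022. arXiv:2110.10715.

\bibitem[HJ26]{HJ26}
B.~Hilder and J.~Jansen.
\newblock Slow-moving pattern interfaces in general directions for a two-dimensional Swift-Hohenberg-type equation.
\newblock arXiv:2604.09530, 2026.

\bibitem[Kat04]{Kat04}
Y.~Katznelson.
\newblock {\em An Introduction to Harmonic Analysis}.
\newblock Cambridge University Press, 3rd edition, 2004.

\bibitem[MC00]{MC00}
P.~C. Matthews and S.~M. Cox.
\newblock Pattern formation with a conservation law.
\newblock {\em Nonlinearity}, 13:1293--1320, 2000.

\bibitem[ST17]{ST17}
A.~Scheel and T.~Tao.
\newblock Bifurcation to coherent structures in nonlocally coupled systems.
\newblock arXiv:1705.00088, 2017.

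\end{thebibliography}

\end{document}
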